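\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\tE{\widetilde{\mathbb E}}
\def\E{\mathbb E}
\def\R{\mathbb R}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Donsker's invariance principle under the sub-linear expectation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Zhang's invariance principle under the sub-linear expectation, with its original second moment condition and for all bounded continuous functionals. One backward induction, based on Taylor's formula on the real line, compares two random walks directly in the supremum norm. No central limit theorem, convergence of finite-dimensional distributions, maximal inequality or tightness of the random walks is needed.

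{\bf Keywords:} sub-linear expectation; invariance principle; G-Brownian motion; Lindeberg's method

{\bf AMS 2020 subject classifications:} 60F17; 60F05; 60G65
\end{abstract}

\section{Introduction}\label{sectIntro}

Let $S_n$ be the $n$th partial sum of independent copies of a classical random variable with mean zero and variance $\sigma^2$, and let $W_n$ be the broken line through the points $(k/n,S_k/\sqrt n)$, $0\le k\le n$. Donsker (1951) proved that
\begin{equation}\label{eqDonsker}
E_P[\varphi(W_n)]\to E_P[\varphi(\sigma B)]
\end{equation}
for every bounded continuous functional $\varphi$ on $C[0,1]$, where $B$ is a standard Brownian motion. The usual proof combines the convergence of finite-dimensional distributions with the tightness of $\{W_n\}$ (cf.\ Billingsley (1968)). Rates of convergence were obtained by Borovkov (1973) and Sakhanenko (2000), among others.

The sub-linear expectations of Peng (2008, 2019) describe situations in which the variance is only known to lie in an interval. Zhang (2015, Theorem 3.1) extended (\ref{eqDonsker}) to this framework, with a G-Brownian motion as the limit, and applied the result to small deviations and Chung's law of the iterated logarithm. His proof follows the usual plan. The finite-dimensional distributions are obtained from a second moment version of Peng's central limit theorem, whose original proof rests on the regularity theory of fully nonlinear parabolic equations. The tightness is obtained from truncation and a Rosenthal type inequality. Extensions to random vectors and martingale-like arrays are given in Zhang (2019).

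A second approach, due to Dolinsky, Nutz and Soner (2012) and developed by Guo and Li (2023), represents both sides as suprema over martingale laws. It then uses tightness, the classical martingale invariance principle and the stability of stochastic integrals. A third approach is that of Zhou, Sakhanenko and Guo (2020), who introduce Prokhorov distances under sub-linear expectations and estimate them by Lindeberg's method, recovering Borovkov's bound with an explicit constant.

The purpose of this paper is to derive Zhang's theorem directly from the definitions. Following Lindeberg (1922), we exchange the steps of two random walks one at a time. The functions that arise along the way are only Lipschitz. We regularize each of them by averaging over a shift of size at most $\epsilon$ of the {\em present} position, and minimizing over perturbations of size at most $\epsilon$ of the {\em past} positions. The average makes Taylor's formula available. The minimum absorbs the shift when the present becomes the past. Perturbations at different times do not add up in the supremum norm, so the total cost of regularizing is $O(\epsilon)$, whatever the number of steps. This is why the oscillation of the walk never has to be estimated.

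Much of this has precedents. The observation that a mollified value function still satisfies the dynamic programming inequality, and that this can replace regularity theory, is taken from Krylov (2020), who treats functions of the endpoint under a moment condition of order greater than two. The closest earlier work at the level of paths is Zhou, Sakhanenko and Guo (2020); see also Sakhanenko (2000) for the classical case. Theorem \ref{thCompare} below is a bound of the same kind as theirs, and we claim no priority for such a bound or for the use of Lindeberg's method on paths. We have not compared their proof with ours in detail, and the techniques may overlap. Our contribution is the short induction (\ref{eqClaim}) and the resulting complete proof of Zhang's theorem, in which capacities, Prokhorov distances and families of martingale laws play no role.

Section \ref{sectBasic} fixes the notation. In Section \ref{sectMain} the invariance principle is stated and deduced from two results: a comparison of random walks, proved in Section \ref{sectCompare}, and a continuity property of the limit, proved in Section \ref{sectLimit}.

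\section{Basic Settings}\label{sectBasic}

The setting is that of Zhang (2015). We write $C_b(\cdot)$ for the bounded continuous real functions on a space, and $C_{l,Lip}(\R^d)$ for the functions whose Lipschitz constant on the ball of radius $r$ grows at most polynomially in $r$. The random variables form a linear space $\mathscr H$ of real functions on a set $\Omega$, which contains $\varphi(X_1,\ldots,X_d)$ whenever $X_1,\ldots,X_d\in\mathscr H$ and $\varphi\in C_b(\R^d)\cup C_{l,Lip}(\R^d)$. The symbol $\|\cdot\|$ denotes both the supremum norm on $C[0,1]$ and the maximum norm on $\R^d$.

\subsection{Sub-linear expectation}

\begin{definition}
A map $\Sbep:\mathscr H\to[-\infty,\infty]$ is a {\bf sub-linear expectation} if it is monotone, preserves constants, is positively homogeneous, and satisfies $\Sbep[X+Y]\le\Sbep[X]+\Sbep[Y]$ whenever the right side is defined. Its conjugate is $\cSbep[X]=-\Sbep[-X]$.
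\end{definition}

For finite expectations, the definition gives $|\Sbep[X]-\Sbep[Y]|\le\Sbep[|X-Y|]$. If $\Sbep[X]=\Sbep[-X]=0$, then sub-additivity, used in both directions, shows that adding a multiple of $X$ to a random variable leaves its expectation unchanged. So, if also $\Sbep[X^2]<\infty$,
\begin{equation}\label{eqQuadratic}
\Sbep[a+bX+cX^2]=a+c^+\Sbep[X^2]+c^-\Sbep[-X^2],\qquad a,b,c\in\R.
\end{equation}

\subsection{Independence and distribution}

\begin{definition}
Two random variables, possibly on different spaces, are {\bf identically distributed} if they give the same expectation to each $\varphi\in C_{l,Lip}(\R)$. A random variable $Y$ is {\bf independent} of $\bm X=(X_1,\ldots,X_d)$ if
$$\Sbep[\varphi(\bm X,Y)]=\Sbep\big[\Sbep[\varphi(\bm x,Y)]\big|_{\bm x=\bm X}\big],\qquad \varphi\in C_{l,Lip}(\R^{d+1}).$$
Both identities are required only when the expectations involved are finite. A sequence is {\bf IID} if every term is distributed as the first and is independent of the vector of the preceding terms.
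\end{definition}

\subsection{G-normal distribution and G-Brownian motion}

Fix $0\le\underline\sigma\le\overline\sigma<\infty$. Let $W$ be the G-Brownian motion with $W(1)\sim N(0,[\underline\sigma^2,\overline\sigma^2])$, on its canonical space $(\widetilde\Omega,\widetilde{\mathscr H},\tE)$ (cf.\ Denis, Hu and Peng (2011), Peng (2019)). We use only the following properties, which come with its construction.
\begin{description}
\item[\rm (B1)] The paths of $W$ are continuous and start at $0$. For $s<t$, the increment $W(t)-W(s)$ is distributed as $\sqrt{t-s}\,W(1)$ and is independent of $(W(t_1),\ldots,W(t_d))$ whenever $t_1,\ldots,t_d\le s$.
\item[\rm (B2)] The G-normal variable $W(1)$ satisfies $\tE[\pm W(1)]=0$, $\tE[W(1)^2]=\overline\sigma^2$, $\tE[-W(1)^2]=-\underline\sigma^2$ and $\tE[W(1)^4]=3\overline\sigma^4$.
\item[\rm (B3)] $\varphi(W)\in\widetilde{\mathscr H}$ for all $\varphi\in C_b(C[0,1])$, and $\tE$ is countably sub-additive: $\tE[Z]\le\sum_j\tE[Z_j]$ if $Z,Z_j\in\widetilde{\mathscr H}$ are non-negative and $Z\le\sum_jZ_j$.
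\end{description}

From now on, $\{X_n;n\ge1\}$ is an IID sequence in $(\Omega,\mathscr H,\Sbep)$ with
$$\Sbep[X_1]=\cSbep[X_1]=0,\qquad \Sbep[X_1^2]=\overline\sigma^2,\qquad \cSbep[X_1^2]=\underline\sigma^2,$$
and $S_k=X_1+\cdots+X_k$, $S_0=0$.

\section{Main result}\label{sectMain}

For $\bm s=(s_0,\ldots,s_n)$, let $\ell_n(\bm s)\in C[0,1]$ be the broken line through the points $(k/n,s_k)$. The map $\ell_n$ is linear and $\|\ell_n(\bm s)\|=\|\bm s\|$. Put
$$W_n=\ell_n\Big(\frac{S_0}{\sqrt n},\ldots,\frac{S_n}{\sqrt n}\Big),\qquad
\pi_nx=\ell_n\big(x(0),x(1/n),\ldots,x(1)\big),\quad x\in C[0,1].$$
Since $\|\pi_nx-x\|\le\sup_{|t-s|\le1/n}|x(t)-x(s)|$, we have $\pi_nx\to x$ uniformly on compact subsets of $C[0,1]$.

\begin{theorem}[Zhang (2015)]\label{thFCLT}
If $\lim_{b\to\infty}\Sbep[(X_1^2-b)^+]=0$, then
\begin{equation}\label{eqFCLT}
\lim_{n\to\infty}\Sbep[\varphi(W_n)]=\tE[\varphi(W)]\qquad\text{for every }\varphi\in C_b(C[0,1]).
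\end{equation}
\end{theorem}

\begin{remark}
The variable $\varphi(W_n)$ belongs to $\mathscr H$, being a bounded continuous function of $X_1,\ldots,X_n$. The case $\underline\sigma=0$ is included, and $\Sbep$ is not assumed to be continuous or countably sub-additive.
\end{remark}

{\bf Proof of Theorem \ref{thFCLT}.} We use Theorems \ref{thCompare} and \ref{thLimit}, which are proved in the next two sections. By homogeneity we may assume $|\varphi|\le1$.

First let $\varphi$ be $L$-Lipschitz, and fix $\epsilon>0$. By (B1) and (B2), Theorem \ref{thCompare} applies to $f=\varphi\circ\ell_n$, $\xi_k=X_k/\sqrt n$ and $\eta_k=W(k/n)-W((k-1)/n)$. With $\psi(y)=y^2\wedge|y|^3$ and an absolute constant $C_0$, it gives
\begin{equation}\label{eqMain.1}
\big|\Sbep[\varphi(W_n)]-\tE[\varphi(\pi_nW)]\big|
\le2L\epsilon+C_0n\Big\{\Sbep\Big[\psi\Big(\frac{X_1}{\epsilon\sqrt n}\Big)\Big]+\tE\Big[\psi\Big(\frac{W(1)}{\epsilon\sqrt n}\Big)\Big]\Big\}.
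\end{equation}
For $b>0$, considering the cases $y^2\ge2b$ and $y^2<2b$ shows that
$$n\psi\Big(\frac y{\epsilon\sqrt n}\Big)\le\frac{2(y^2-b)^+}{\epsilon^2}+\frac{(2b)^{3/2}}{\epsilon^3\sqrt n}.$$
As $b\to\infty$, both $\Sbep[(X_1^2-b)^+]$ and $\tE[(W(1)^2-b)^+]\le3\overline\sigma^4/b$ tend to zero. Hence the last term of (\ref{eqMain.1}) tends to zero as $n\to\infty$. Also $\varphi\circ\pi_n\to\varphi$ uniformly on compact sets, so $\tE[\varphi(\pi_nW)]\to\tE[\varphi(W)]$ by Theorem \ref{thLimit}. Since $\epsilon$ is arbitrary, (\ref{eqFCLT}) holds for Lipschitz $\varphi$.

For a general $\varphi$, take the usual $L$-Lipschitz envelopes
$$\underline\varphi_L(x)=\inf_y\{\varphi(y)+L\|x-y\|\},\qquad
\overline\varphi_L(x)=\sup_y\{\varphi(y)-L\|x-y\|\}.$$
They satisfy $-1\le\underline\varphi_L\le\varphi\le\overline\varphi_L\le1$, so the Lipschitz case gives
$$\tE[\underline\varphi_L(W)]\le\liminf_{n\to\infty}\Sbep[\varphi(W_n)]
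\le\limsup_{n\to\infty}\Sbep[\varphi(W_n)]\le\tE[\overline\varphi_L(W)].$$
Only points $y$ with $\|x-y\|\le2/L$ matter in the envelopes. So, as $L\to\infty$, both converge monotonically to $\varphi$, and by Dini's theorem the convergence is uniform on compact sets. By Theorem \ref{thLimit}, both outer terms tend to $\tE[\varphi(W)]$. $\Box$

\section{Comparison of two random walks}\label{sectCompare}

In this section $\xi_1,\ldots,\xi_n$ are IID under a sub-linear expectation $\E_1$, and $\eta_1,\ldots,\eta_n$ are IID under a sub-linear expectation $\E_2$. Their partial sums are $U_k$ and $V_k$, with $U_0=V_0=0$. We assume
\begin{equation}\label{eqMatch}
\E_1[\pm\xi_1]=\E_2[\pm\eta_1]=0,\quad
\E_1[\xi_1^2]=\E_2[\eta_1^2]<\infty,\quad
\E_1[-\xi_1^2]=\E_2[-\eta_1^2].
\end{equation}
Fix a smooth probability density $\rho$ on $\R$ supported in $[-1,1]$, and let $C_0=\int(|\rho''|+|\rho'''|)$. For $\epsilon>0$ put
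$$\delta=C_0\big\{\E_1[\psi(\xi_1/\epsilon)]+\E_2[\psi(\eta_1/\epsilon)]\big\},\qquad\text{where }\psi(y)=y^2\wedge|y|^3.$$

\begin{theorem}\label{thCompare}
If $f:\R^{n+1}\to[-1,1]$ is $L$-Lipschitz in the maximum norm, then for every $\epsilon>0$,
$$\big|\E_1[f(U_0,\ldots,U_n)]-\E_2[f(V_0,\ldots,V_n)]\big|\le2L\epsilon+n\delta.$$
\end{theorem}

We begin with the exchange of a single step.

\begin{lemma}\label{lemStep}
Let $g:\R\to[-1,1]$ be Lipschitz, and put $\bar g(x)=\int g(x+\epsilon z)\rho(z)\,dz$. Then for every $x\in\R$,
$$\E_1[\bar g(x+\xi_1)]\le\int\E_2[g(x+\epsilon z+\eta_1)]\,\rho(z)\,dz+\delta.$$
\end{lemma}

{\bf Proof.} Differentiating $\bar g(x)=\epsilon^{-1}\int g(y)\rho((y-x)/\epsilon)\,dy$ gives $|\bar g''|\le C_0\epsilon^{-2}$ and $|\bar g'''|\le C_0\epsilon^{-3}$. Let $p(y)=\bar g(x)+\bar g'(x)y+\frac12\bar g''(x)y^2$. Taylor's formula, with remainders of the second and of the third order, yields
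$$|\bar g(x+y)-p(y)|\le C_0\psi(y/\epsilon).$$
By (\ref{eqQuadratic}) and (\ref{eqMatch}), $\E_1[p(\xi_1)]=\E_2[p(\eta_1)]$. Therefore
$$\E_1[\bar g(x+\xi_1)]\le\E_2[\bar g(x+\eta_1)]+\delta.$$
It remains to move $\E_2$ inside the integral. Cut $[-1,1]$ into $m$ equal intervals $I_i$, choose $z_i\in I_i$, and let $a_i=\int_{I_i}\rho$. Since $g$ is Lipschitz, $\sum_ia_ig(\cdot+\epsilon z_i)\to\bar g$ uniformly on $\R$ as $m\to\infty$. By finite sub-additivity,
$$\E_2[\bar g(x+\eta_1)]\le\sum_{i=1}^ma_i\E_2[g(x+\epsilon z_i+\eta_1)]+o(1).$$
The sum converges to the required integral, because $\E_2[g(x+\epsilon z+\eta_1)]$ is Lipschitz in $z$. $\Box$

\bigskip
{\bf Proof of Theorem \ref{thCompare}.} Define $u_k,v_k:\R^{k+1}\to[-1,1]$ by $u_n=v_n=f$ and, for $k=n,\ldots,1$, $\bm s\in\R^{k-1}$ and $x\in\R$,
$$u_{k-1}(\bm s,x)=\E_1[u_k(\bm s,x,x+\xi_1)],\qquad
v_{k-1}(\bm s,x)=\E_2[v_k(\bm s,x,x+\eta_1)].$$
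(An argument in $\R^0$ is omitted.) For each $y$ the map $(\bm s,x)\mapsto(\bm s,x,x+y)$ preserves distances in the maximum norm, so all these functions are $L$-Lipschitz. By the IID property,
$\E_1[u_k(U_0,\ldots,U_k)]=\E_1[u_{k-1}(U_0,\ldots,U_{k-1})]$, and likewise for $v_k$. Thus the two expectations in the theorem are $u_0(0)$ and $v_0(0)$.

Now minimize $v_k$ over perturbations of the past: let $w_0=v_0$ and
$$w_k(\bm s,x)=\inf_{\|\bm s'-\bm s\|\le\epsilon}v_k(\bm s',x),\qquad \bm s\in\R^k,\ x\in\R.$$
Each $w_k$ takes values in $[-1,1]$ and is $L$-Lipschitz in $x$. We claim that, for $k=n,\ldots,0$ and all $\bm s\in\R^k$, $x\in\R$,
\begin{equation}\label{eqClaim}
u_k(\bm s,x)\le\int w_k(\bm s,x+\epsilon z)\rho(z)\,dz+L\epsilon+(n-k)\delta.
\end{equation}

For $k=n$ this is the Lipschitz property of $f$, since $(\bm s',x+\epsilon z)$ lies within distance $\epsilon$ of $(\bm s,x)$ whenever $\|\bm s'-\bm s\|\le\epsilon$ and $|z|\le1$.

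Suppose that (\ref{eqClaim}) holds for some $k\ge1$. Fix $\bm s\in\R^{k-1}$ and $x\in\R$, and set $g(y)=w_k((\bm s,x),y)$. If $\|\bm s'-\bm s\|\le\epsilon$ and $|z|\le1$, then $(\bm s',x+\epsilon z)$ is admissible in the infimum defining $g$. Hence $g(y)\le v_k(\bm s',x+\epsilon z,y)$ for all $y$, and so
$$\E_2[g(x+\epsilon z+\eta_1)]\le\E_2[v_k(\bm s',x+\epsilon z,x+\epsilon z+\eta_1)]=v_{k-1}(\bm s',x+\epsilon z).$$
Taking the infimum over $\bm s'$ gives
\begin{equation}\label{eqAbsorb}
\E_2[g(x+\epsilon z+\eta_1)]\le w_{k-1}(\bm s,x+\epsilon z),\qquad|z|\le1.
\end{equation}
The induction hypothesis, Lemma \ref{lemStep} and (\ref{eqAbsorb}), in this order, now yield
\begin{align*}
u_{k-1}(\bm s,x)&\le\E_1[\bar g(x+\xi_1)]+L\epsilon+(n-k)\delta\\
&\le\int\E_2[g(x+\epsilon z+\eta_1)]\rho(z)\,dz+L\epsilon+(n-k+1)\delta\\
&\le\int w_{k-1}(\bm s,x+\epsilon z)\rho(z)\,dz+L\epsilon+(n-k+1)\delta.
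\end{align*}
This proves (\ref{eqClaim}). At $k=0$ and $x=0$ we obtain
$$u_0(0)\le\int v_0(\epsilon z)\rho(z)\,dz+L\epsilon+n\delta\le v_0(0)+2L\epsilon+n\delta.$$
Interchanging the two walks gives the opposite bound. $\Box$

\begin{remark}
If $\Sbep[|X_1|^3]<\infty$, the choice $\epsilon=n^{-1/8}$ makes the right side of (\ref{eqMain.1}) $O(n^{-1/8})$. This is the order of the classical bound of Borovkov (1973).
\end{remark}

\section{A continuity property of the limit}\label{sectLimit}

The remaining ingredient concerns $W$ alone. It is a known consequence of the tightness of the G-Brownian motion (cf.\ Denis, Hu and Peng (2011)). For completeness we derive it from (B1)--(B3) by Kolmogorov's dyadic argument.

\begin{theorem}\label{thLimit}
Let $h_m,h:C[0,1]\to[-1,1]$ be continuous, with $h_m\to h$ uniformly on compact sets. Then $\tE[h_m(W)]\to\tE[h(W)]$.
\end{theorem}

{\bf Proof.} For $j\ge0$ and $R>0$ let
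\begin{align*}
D_j(x)&=\sum_{k=1}^{2^j}\big|x(k2^{-j})-x((k-1)2^{-j})\big|^4,\\
K_R&=\big\{x\in C[0,1]:x(0)=0,\ D_j(x)\le R2^{-j/2}\text{ for all }j\ge0\big\}.
\end{align*}
For $x\in K_R$ we have $\|\pi_1x\|\le R^{1/4}$ and
$$\|\pi_{2^j}x-\pi_{2^{j-1}}x\|\le D_j(x)^{1/4}\le R^{1/4}2^{-j/8},\qquad j\ge1.$$
Summing over $j$ shows that $K_R$ is bounded and that $\pi_{2^j}x\to x$ uniformly on $K_R$. Each $\pi_{2^j}K_R$ is a bounded subset of a finite-dimensional space, so $K_R$ is totally bounded. It is also closed, hence compact.

If $W\notin K_R$, then $2^{j/2}D_j(W)>R$ for some $j$. Therefore
$$|h_m(W)-h(W)|\le\sup_{K_R}|h_m-h|+\frac2R\sum_{j\ge0}2^{j/2}D_j(W).$$
By (B1) and (B2), $\tE[D_j(W)]\le3\overline\sigma^42^{-j}$. So (B3) gives
$$\big|\tE[h_m(W)]-\tE[h(W)]\big|\le\sup_{K_R}|h_m-h|+\frac{6\overline\sigma^4}R\sum_{j\ge0}2^{-j/2}.$$
Let $m\to\infty$ and then $R\to\infty$. $\Box$

\end{document}
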